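\documentclass[aps,12pt,tightenlines]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\lu}{\lambda_{\mathrm{u}}}
\newcommand{\lm}{\lambda_{\mathrm{m}}}
\newcommand{\ls}{\lambda_{\mathrm{s}}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\td}{\tau_{\mathrm{d}}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{The Duration of Ideal Evolution in the Kinematic Dynamo}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At large magnetic Reynolds number $R$, a seed field evolves for some time as
if the fluid were a perfect conductor. We determine this time to leading order
from the full resistive equation. It is $(\log R)/2\chi$, where $\chi$ is the
largest contraction rate among the invariant measures that maximize the sum of
entropy and stretching rate. The proof assumes neither uniform hyperbolicity
nor ergodicity. It applies to almost every seed in any smooth, incompressible,
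exponentially stretching flow on the torus that is steady without stagnation
points, or time-periodic and independent of one coordinate, or of ABC type.
The time can be shorter than the estimate of Thiffeault and Boozer by an
arbitrarily large factor. For the first two classes we also show that, if the
ideal growth rate of the energy exceeds twice the topological entropy, no
initial condition can sustain it beyond an explicit multiple of $\log R$.
\end{abstract}

\maketitle

\section{Introduction}

A weak magnetic field in a highly conducting fluid is stretched by the flow,
and its energy can grow exponentially. Stretching also creates fine structure,
on which resistivity eventually acts. The time at which this happens limits
the energy that can be gained without Ohmic loss. It is also the time after
which the frozen-in solution can no longer be trusted.

Boozer~\cite{Boozer} and Tang and Boozer~\cite{Tang} estimated this time from
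the ratio of energy to Ohmic power along a fluid trajectory. For a steady
incompressible flow with typical Lyapunov exponent $\lambda$ and magnetic
Reynolds number $R$, their argument gives $(\log R)/4\lambda$. Thiffeault and
Boozer~\cite{TB} showed that differential constraints cancel the leading term
of the current, which doubles the estimate to $(\log R)/2\lambda$. They also
found a singular initial condition that appears to postpone dissipation
further, and asked whether it survives in the resistive equation. All of these
estimates are made from the ideal solution on one typical trajectory.

The total energy, however, comes from rare trajectories. This was recognized
by Ott, Antonsen, and Du~\cite{OA,DO}, and it underlies the calculations of
the ideal and diffusive stages in random flows~\cite{KA,CFKV}. Ideal growth
rates have been related to entropy and pressure by
Oseledets~\cite{Oseledets,AK} and Kozlovski~\cite{Kozlovski}. Klapper and
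Young~\cite{KY} proved that topological entropy bounds the fast dynamo growth
rate of a $C^\infty$ flow. Recent work has produced smooth steady fast dynamos
on the torus~\cite{CZSV}, fast dynamo action in generic Anosov
flows~\cite{BEP}, and a Lipschitz flow that ideally amplifies every
seed~\cite{NF}. These theorems concern either $R=\infty$ or $t\to\infty$ at
fixed $R$. We know of none that locates the crossover in a general
deterministic flow.

Here we prove that ideal evolution ends at $(\log R)/2\chi$, with matching
upper and lower bounds. The rate $\chi$ is a Lyapunov exponent of an invariant
measure selected by a variational principle. The same time results whether one
monitors the Ohmic heating or the error of the frozen-in solution. We also
prove that the frozen-in solution holds on a typical trajectory for as long as
Ref.~\cite{TB} predicts, although by then it can be wrong about the total
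energy by a power of $R$. The use of Yomdin's theory on noisy trajectories is
due to Klapper and Young, and our moment bound is a weighted form of the
arguments in Refs.~\cite{KY,Kozlovski}. What we add is control of the whole
stretching history of the trajectories that carry the energy, and matching
estimates of their current.

Section~\ref{sec:stretch} introduces the exponents and states the results.
Section~\ref{sec:energy} identifies the trajectories that carry the energy. In
Section~\ref{sec:ideal} we show that resistivity is negligible before the
stated time, and in Section~\ref{sec:current} that the time is sharp.
Section~\ref{sec:init} treats later times and arbitrary initial conditions.
Section~\ref{sec:disc} compares the results with the earlier estimates.

\section{Stretching and Entropy}
\label{sec:stretch}

Let $\bm v(\bm x,t)$ be a $C^\infty$ incompressible flow on
$\mathbb{R}^3/\mathbb{Z}^3$, steady or of period one in time. The magnetic
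field obeys
\begin{equation}
 \partial_t\bm B+\bm v\cdot\nabla\bm B=\bm B\cdot\nabla\bm v
 +R^{-1}\nabla^2\bm B,\qquad \bm B(\cdot,0)=\bm b,
 \label{eq:ind}
\end{equation}
where the seed $\bm b$ is smooth, solenoidal, and of zero mean. The solution
for $R=\infty$ is $\bm B_0$. We write $\|\cdot\|$ for the $L^2$ norm and
$|\cdot|$ for the norm of a vector or the operator norm of a matrix. The
current $\bm j=\nabla\times\bm B$ satisfies $\|\bm j\|=\|\nabla\bm B\|$.
Departure from ideal evolution is measured by the dissipation time scale and
by the relative error,
\begin{equation}
 \td(t)=\frac{\tfrac12\|\bm B\|^2}{R^{-1}\|\bm j\|^2},\qquad
 \Delta(t)=\sup_{s\le t}\frac{\|\bm B(s)-\bm B_0(s)\|}{\|\bm B_0(s)\|}.
\end{equation}

Along a trajectory $\bm x(s)$ starting at $\bm a$, let $M_{s,s'}$ be the
Jacobian matrix from time $s$ to time $s'\ge s$. It has determinant one, and
$|M_{s,s'}^{\pm1}|\le\ee^{\Gamma(s'-s)}$ with $\Gamma=\sup|\nabla\bm v|$. Let
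$f$ be the map from time $0$ to time $1$. An $f$-invariant probability measure
$\mu$ has an entropy $h$ and mean Lyapunov exponents $\lu\ge\lm\ge\ls$, whose
sum is zero. The numbers $\lu$ and $|\ls|$ are the decreasing limits, along
$N=2^k$, of the $\mu$-averages of
\[
 \psi_N^{\pm}=N^{-1}\log|(Df^N)^{\pm1}|.
\]
They are therefore upper semicontinuous in $\mu$. So is $h$, because $f$ is
$C^\infty$~\cite{Newhouse}. For $\alpha,\beta\ge0$ we may thus define
\begin{equation}
 P(\alpha,\beta)=\max_\mu\,\bigl(h+\alpha\lu+\beta|\ls|\bigr),\qquad
 \gamma=P(1,0).
\end{equation}
By the variational principle~\cite{Walters}, $P(0,0)$ is the topological
entropy $\htop$. By the same principle, the topological pressure of
$\alpha\psi_N^++\beta\psi_N^-$ decreases to $P(\alpha,\beta)$ along $N=2^k$,
since the maxima of a decreasing sequence of upper semicontinuous functions on
a compact set converge to the maximum of the limit.

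We call the measures with $h+\lu=\gamma$ \emph{energy measures}. They form a
compact set, over which we define
\begin{equation}
 \chi=\max|\ls|,\qquad \chi'=\min\lu=\gamma-\max h.
\end{equation}
By ergodic decomposition, $\chi$ is attained by an ergodic energy measure. As
$\beta\to0^+$,
\begin{equation}
 P(1,\beta)\le\gamma+\beta\chi+o(\beta),\qquad
 P(1-\beta,0)\le\gamma-\beta\chi'+o(\beta).
 \label{eq:deriv}
\end{equation}
Indeed, if $\mu_\beta$ attains the maximum in question, the left sides are at
most $\gamma+\beta|\ls(\mu_\beta)|$ and $(1-\beta)\gamma+\beta h(\mu_\beta)$,
respectively. Every limit point of $\mu_\beta$ is an energy measure, and
semicontinuity gives~\eqref{eq:deriv}.

We use three further standard facts~\cite{BP}. Ruelle's inequality bounds $h$
by the mean sum of the positive exponents. Pesin's formula gives equality for
absolutely continuous measures. Finally, almost every trajectory is Lyapunov
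regular. On each Oseledets subspace, $M_{s,s'}$ then stretches at the
corresponding exponent up to a factor $\ee^{o(t)}$, uniformly in
$0\le s\le s'\le t$, and the projections onto these subspaces have norm
$\ee^{o(t)}$.

Our hypothesis on the flow is
\begin{equation}
 \gamma>0,\quad\text{and}\quad\lm\le0\ \text{for every ergodic energy measure}.
 \label{eq:H}
\end{equation}
The first part only says that some invariant measure has a positive exponent.
The second holds automatically in two cases.

The first case is that of a \emph{neutral field}: a smooth, nowhere vanishing
solution $\bm q$ of the ideal equation with period one. The exponents of every
measure are then $(\lu,0,-\lu)$. For a steady flow without stagnation points
take $\bm q=\bm v$. For a flow independent of $x_3$ take the coordinate vector
$\bm q=\bm e_3$.

The second case is $P(1,0)\ge P(0,1)$, which forces $\lm=|\ls|-\lu\le0$ for
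every energy measure. Reversing the flow exchanges $P(1,0)$ and $P(0,1)$.
Hence every periodic flow with exponential stretching, or else its reverse,
satisfies~\eqref{eq:H}. All ABC flows fall under this case, since translation
by half a period in each coordinate reverses them.

Let $V$ be the finite-dimensional space of seeds with wavevectors $2\pi\bm k$,
$\bm k\in\{-1,0,1\}^3\setminus\{0\}$. A statement holds for \emph{almost every
seed} if, for each seed $\bm b$, it holds for $\bm b+\bm b'$ for Lebesgue
almost every $\bm b'\in V$.

\medskip\noindent\textbf{Theorem 1.} \emph{Assume~\eqref{eq:H} and put
\begin{equation}
 t_*=\frac{\log R}{2\chi}.
\end{equation}
For almost every seed, $\|\bm B_0(t)\|^2=\ee^{\gamma t+o(t)}$, and for each
$0<\theta<1$ there is $\delta>0$ such that, as $R\to\infty$,}
\begin{align}
 \Delta&\le R^{-\delta}, & \td&\ge R^{\delta}
   &&\text{for } 0\le t\le\theta t_*, \label{eq:before}\\
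 \Delta&\ge R^{\theta-1-o(1)}, & \td&\le R^{1-\theta+o(1)}
   &&\text{at } t=\theta t_*. \label{eq:at}
\end{align}

Thus resistive effects are smaller than ideal ones by a power of $R$ until
$t_*$, and that power tends to zero as $t_*$ is approached.

\medskip\noindent\textbf{Theorem 2.} \emph{Suppose that there is a neutral
field and that $\gamma>2\htop$, so that $\chi'\ge\gamma-\htop>\htop$. Put
$t_{**}=t_*(\chi-\htop)/(\chi'-\htop)$. For each $\theta>1$ there is
$\delta>0$ such that, for all large $R$ and every seed,}
\begin{equation}
 \|\bm B(t)\|^2\le R^{-\delta}\,\ee^{\gamma t}\sup|\bm b|^2
 \qquad\text{for all } t\ge\theta t_{**}.
 \label{eq:after}
\end{equation}

Here the seed may depend on $R$. If all energy measures have the same
exponent, then $t_{**}=t_*$.

\section{Energy along Noisy Trajectories}
\label{sec:energy}

Resistivity can be represented by noise. Consider
$d\bm x=\bm v\,dt+d\bm w$, where $\bm w$ is $\sqrt{2/R}$ times a standard
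Brownian motion. Each path $\bm w$ defines a volume-preserving flow, whose
Jacobian obeys $\partial_{s'}M_{s,s'}=(\nabla\bm v)M_{s,s'}$ as before. The
solution of~\eqref{eq:ind} is the mean of the fields frozen into these
flows~\cite{MRS}:
\begin{equation}
 \bm B=\Ex\,\bm B_w,\qquad \bm B_w(\bm x(t),t)=M_{0,t}\,\bm b(\bm a).
 \label{eq:rep}
\end{equation}

Put $L=\log R$ and consider times up to $KL$, with $K$ any fixed constant. Call
a path \emph{small} if its increments over times at most one are bounded by
$\rho=L/\sqrt R$. The zero path is small. The other paths have total
probability $O(L\ee^{-cL^2})$, while $|M|\le R^{\Gamma K}$. Their contribution
is below every power of $R$, and we discard them. We write $A\lesssim A'$ for
$A\le R^{o(1)}A'$, uniformly over times, trajectories, and small paths. The
positive constants $C,c$ depend only on the flow.

Divide $[0,t]$ into three consecutive intervals, with durations $t_i\ge0$ and
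Jacobians $M_i$. For fixed $\alpha_i,\beta_i\ge0$ we claim that
\begin{equation}
 \int|M_{0,t}|\prod_{i=1}^3|M_i|^{\alpha_i}|M_i^{-1}|^{\beta_i}\,d^3a
 \lesssim\exp\sum_{i=1}^3t_i\,P(\alpha_i,\beta_i).
 \label{eq:moment}
\end{equation}
Rounding the times costs a bounded factor, so in the proof we take them to be
integers.

We need the Yomdin--Gromov lemma~\cite{Yomdin,Gromov}. Call a curve
parametrized by $[0,1]$ \emph{normalized} if its derivatives of orders
$1,\dots,\nu$ are bounded by one. If they are bounded instead by $A\ge1$, the
lemma covers the parameter values at which the curve lies in a given unit ball
by at most $C_\nu A^{1/\nu}$ reparametrized pieces, each normalized.

Fix $\epsilon'>0$ and measure lengths in a small unit $\ell$. For given $\nu$
and $T$, once $\ell$ is small enough, the flow maps over time $T$ have their
first $\nu$ derivatives bounded by $\ee^{\Gamma T}$, whatever the path. The
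image of a normalized curve then meets a ball of radius $\ell$ in at most
$C_\nu'\ee^{\Gamma T/\nu}$ normalized pieces. Choose $\nu$ and then $T$ so that
$\Gamma/\nu+T^{-1}\log C_\nu'<\epsilon'$, and iterate. For any sequence of
points $\bm z_k$, which we call an \emph{itinerary}, the result is
\begin{equation}
 \int|M_{0,t}\,\bm e_i|\,da_i\le C(\epsilon')\,\ee^{\epsilon't}.
 \label{eq:length}
\end{equation}
The integral is over those points of a coordinate line whose trajectories
follow the itinerary, meaning $|\bm x(k)-\bm z_k|\le\ell$ for $k=0,\dots,t$.
Running time backward gives the same bound for $M_{0,t}^{-1}$ on a line placed
at time $t$.

Next we sum over itineraries. Choose $N$ so that
$\phi_i=\alpha_i\psi_N^++\beta_i\psi_N^-$ has pressure below
$P(\alpha_i,\beta_i)+\epsilon'$. Cut the $i$th interval into blocks of length
$N$, use submultiplicativity, and average over the $N$ positions of the cuts.
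This gives
\[
 |M_i|^{\alpha_i}|M_i^{-1}|^{\beta_i}\le C(N)\exp\sum_k\phi_i(\bm x(k)),
\]
where $k$ runs over the interval. The noise changes each block by $O(\rho)$,
and so contributes only $O(\rho L)$ to the exponent.

Reduce $\ell$ so that each $\phi_i$ varies by less than $\epsilon'$ over a
distance $\ell$. Let $Z$ be a maximal set of points whose $f$-orbits separate
pairwise by more than $\ell/2$ within $T'$ steps. For a large fixed $T'$, the
definition of pressure gives
\[
 \sum_{\bm z\in Z}\exp\sum_{k<T'}\phi_i(f^k\bm z)
 \le\ee^{T'[P(\alpha_i,\beta_i)+2\epsilon']}.
\]
For large $R$, a noisy trajectory stays within $\ell$ of the orbit of some
point of $Z$ during each block of $T'$ steps. Concatenating such orbits, with
a fixed $\ell$-net for the leftover steps, yields itineraries that cover all
trajectories. Now use $|M|\le\sum_i|M\bm e_i|$ and apply~\eqref{eq:length} to
each itinerary. The sum over itineraries factorizes over the blocks. We
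obtain~\eqref{eq:moment} with an extra factor $C(\epsilon')\ee^{4\epsilon't}$,
which proves the claim because $\epsilon'$ is arbitrary. Taking $\phi_i=0$
also shows that $C(\epsilon')\ee^{(\htop+2\epsilon')t}$ itineraries suffice for
a duration $t$.

We can now describe the trajectories that carry the energy. Fix $\epsilon>0$
and let $D=R^\epsilon$. Call a trajectory \emph{good} on $[0,t]$ if, for all
$0\le s\le s'\le t$,
\begin{subequations}
\begin{align}
 |M_{0,s}|\,|M_{s,s'}|\,|M_{s',t}|&\le D\,|M_{0,t}|,\label{eq:a}\\
 |M_{s,s'}^{-1}|&\le D\,\ee^{\chi(s'-s)},\label{eq:b}\\
 |M_{s,t}|&\ge D^{-1}\ee^{\chi'(t-s)},\label{eq:c}\\
 |M_{0,s}|\,|M_{s,t}^{-1}|&\le D\,|M_{0,t}|.\label{eq:d}
\end{align}
\end{subequations}
The last condition is imposed only when there is a neutral field. All other
trajectories are \emph{bad}. For some $\delta_1=\delta_1(\epsilon,K)>0$,
\begin{equation}
 \int|M_{0,t}|^2\,d^3a\lesssim\ee^{\gamma t},\qquad
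 \int_{\rm bad}|M_{0,t}|^2\,d^3a\lesssim R^{-\delta_1}\ee^{\gamma t}.
 \label{eq:bad}
\end{equation}

The first bound is a case of~\eqref{eq:moment}. For the second, rounding $s$
and $s'$ leaves $O(L^2)$ ways for a condition to fail, so we may treat them one
at a time. If \eqref{eq:a}, \eqref{eq:b}, \eqref{eq:c}, or \eqref{eq:d} fails,
we bound one factor $|M_{0,t}|$ by a constant times, respectively,
\begin{gather*}
 D^{-1}|M_{0,s}||M_{s,s'}||M_{s',t}|,\qquad
 D^{-\beta}\ee^{-\beta\chi(s'-s)}|M_{s,s'}^{-1}|^\beta
   |M_{0,s}||M_{s,s'}||M_{s',t}|,\\
 D^{-\beta}\ee^{\beta\chi'(t-s)}|M_{0,s}||M_{s,t}|^{1-\beta},\qquad
 D^{-1}|M_{0,s}||M_{s,t}^{-1}|.
\end{gather*}
By~\eqref{eq:moment}, the first and last cases contribute
$\lesssim D^{-1}\ee^{\gamma t}$; in the last we use $P(0,1)=\gamma$.
By~\eqref{eq:deriv}, the other two contribute
$\lesssim R^{-\epsilon\beta+Ko(\beta)}\ee^{\gamma t}$. A small fixed $\beta$
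gives~\eqref{eq:bad}.

\section{The Persistence of Ideal Evolution}
\label{sec:ideal}

We first compare two trajectories $\bm x(s)$ and $\bm y(s)$, with Jacobians $M$
and $M'$ and separation $\bm u=\bm y-\bm x$. In this comparison $D\ge1$ and
$\chi\ge0$ may be any numbers.

Suppose that $\bm x$ satisfies~\eqref{eq:b}, that both noise paths have
increments at most $\varrho$ over unit times, and that
$|\bm u(t)|\le\varrho$. Then
\begin{equation}
 \sup_{s\le t}|\bm u(s)|\le CD(1+t)\varrho\,\ee^{\chi t},
 \quad\text{provided}\quad D^2(1+t)^2\varrho\,\ee^{\chi t}\le c.
 \label{eq:sep}
\end{equation}
To see this, write
\[
 \bm u(s)=M_{s,t}^{-1}\bm u(t)
 -\int_s^tM_{s,r}^{-1}\bigl[\bm N\,dr+d(\bm w'-\bm w)\bigr],
\]
where $\bm N=\bm v(\bm y)-\bm v(\bm x)-(\nabla\bm v)\bm u$ obeys
$|\bm N|\le C|\bm u|^2$. Integrate the noise by parts on each unit interval.
The function $G(s)=\sup_{s\le r\le t}\ee^{-\chi(t-r)}|\bm u(r)|$ then satisfies
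\[
 G\le CD(1+t)\varrho+CDt\,\ee^{\chi t}G^2.
\]
Since $G$ is continuous and $G(t)\le\varrho$, the proviso keeps $G$ below twice
the first term. This is~\eqref{eq:sep}.

Suppose next that $\sup|\bm u|\le\sigma$ and $m=Dt\sigma\le1$. If $\bm x$
satisfies \eqref{eq:a} and~\eqref{eq:b}, then
\begin{equation}
 |M'_{0,t}-M_{0,t}|\le Cm\,|M_{0,t}|,\qquad
 |(M'_{s,s'})^{-1}-M_{s,s'}^{-1}|\le CmD\,\ee^{\chi(s'-s)}.
 \label{eq:jac}
\end{equation}
Indeed, with $A=\nabla\bm v(\bm y)-\nabla\bm v(\bm x)=O(\sigma)$,
\[
 M'_{0,s}-M_{0,s}=\int_0^sM_{r,s}AM'_{0,r}\,dr,\qquad
 M_{s,s'}^{-1}-(M'_{s,s'})^{-1}=\int_s^{s'}M_{s,r}^{-1}A\,(M'_{r,s'})^{-1}dr.
\]
Condition~\eqref{eq:a} implies $|M_{0,r}||M_{r,s}|\le D|M_{0,s}|$. Divide the
first identity by $|M_{0,s}|$ and the second by $D\ee^{\chi(s'-s)}$. Each
normalized difference $g$ obeys $g\le CD\sigma\int(1+g)\,dr$, and Gronwall's
inequality gives~\eqref{eq:jac}.

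Now let $t\le\theta t_*$ with $\theta<1$, and take $\varrho=\rho$ and
$D=R^{(1-\theta)/8}$. Then
$D^2(1+t)^2\rho\,\ee^{\chi t}\lesssim R^{-(1-\theta)/4}$. Consider the noisy and
the noiseless trajectory that end at the same point at time $t$. If either is
good, with Jacobian $M$, then \eqref{eq:sep} and~\eqref{eq:jac} give
\[
 |\bm B_w-\bm B_0|\lesssim R^{-(1-\theta)/4}\,|M_{0,t}|\,\|\bm b\|_{C^1}.
\]
Where both are bad, we bound the two fields separately by~\eqref{eq:bad}. Both
flows preserve volume, so for some $\delta_2=\delta_2(\theta)>0$,
\begin{equation}
 \|\bm B-\bm B_0\|\le\Ex\|\bm B_w-\bm B_0\|
 \lesssim R^{-\delta_2}\,\ee^{\gamma t/2}\,\|\bm b\|_{C^1},
 \qquad t\le\theta t_*.
 \label{eq:close}
\end{equation}

The same argument applies to a single fluid element. For almost every $\bm a$,
Lyapunov regularity gives \eqref{eq:a} and~\eqref{eq:b} with $D=R^{o(1)}$ and
with $\chi$ replaced by the local exponent $|\ls(\bm a)|$. If that exponent is
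nonzero, then along this trajectory
\begin{equation}
 |\bm B-\bm B_0|\le R^{-(1-\theta)/2+o(1)}\,|M_{0,t}|
 \qquad\text{for}\quad t\le\frac{\theta\log R}{2|\ls(\bm a)|}.
 \label{eq:local}
\end{equation}
This establishes the doubled period of Ref.~\cite{TB} for the resistive
equation, as a statement about individual trajectories.

\section{The Growth of the Current}
\label{sec:current}

To show that $t_*$ is sharp, we must find enough energy at the scale
$\ee^{-\chi t}$. We first do so without noise. The method is to count tubes
around typical orbits of an invariant measure, as in the classical lower
bounds on volume growth~\cite{Przytycki}.

Take an ergodic energy measure $\mu$ with $|\ls|=\chi$. By~\eqref{eq:H} and
Ruelle's inequality, $\lu\ge\gamma/2>0\ge\lm$. Along a $\mu$-typical
trajectory, let $Q_s$ project onto the unstable line along the remaining
Oseledets plane. Fix $\epsilon>0$, let $n$ be a large integer, and in this
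section put $D=\ee^{\epsilon n}$. On a set of $\mu$-measure greater than $1/2$,
Lyapunov regularity gives \eqref{eq:a} and~\eqref{eq:b} on $[0,n]$, together
with
\begin{gather*}
 D^{-1}\le\ee^{-\lu n}|M_{0,n}|\le D,\qquad
 |M_{0,n}^{-1}|\ge D^{-1}\ee^{\chi n},\\
 |M_{s,s'}(1-Q_s)|\le D,\qquad |M_{s,s'}^{-1}Q_{s'}|\le D.
\end{gather*}
By Katok's entropy formula~\cite{Katok}, a set of measure greater than $1/2$
contains at least $D^{-1}\ee^{hn}$ points whose orbits separate pairwise,
within $n$ steps, by a distance independent of $n$.

Around each of these trajectories $\bm x(s)$, consider the \emph{tube} of
trajectories with $\sup|\bm u|\le3D^{-5}$. For large $n$ the tubes are
disjoint. To bound their volume from below, take $\bm\xi$ in the range of
$1-Q_0$ and $\bm\zeta$ in the range of $Q_n$, both of length at most $D^{-6}$,
and solve
\[
 \bm u(s)=M_{0,s}\bm\xi+M_{s,n}^{-1}\bm\zeta
 +\int_0^sM_{r,s}(1-Q_r)\bm N\,dr-\int_s^nM_{s,r}^{-1}Q_r\bm N\,dr.
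\]
The right side maps the ball $\sup|\bm u|\le3D^{-5}$ into itself with
Lipschitz constant $O(nD^{-4})$. Its fixed point is a trajectory in the tube,
continuous in $\bm\zeta$, with $(1-Q_0)\bm u(0)=\bm\xi$ and
$Q_n\bm u(n)=\bm\zeta$.

For fixed $\bm\xi$, the starting points fill a segment parallel to the unstable
line. Its image at time $n$ contains two points at least $2D^{-7}$ apart,
because $|Q_n|\le D$. By~\eqref{eq:jac} the segment is stretched by at most
$2D\ee^{\lu n}$, so its length is at least $D^{-8}\ee^{-\lu n}$. The vectors
$\bm\xi$ fill a disk of area $\pi D^{-12}$, whose angle with the unstable line
has sine at least $D^{-1}$. Each tube therefore has volume at least
$D^{-21}\ee^{-\lu n}$.

For each tube choose $i$ with $|M_{0,n}^{-1}\bm e_i|\ge|M_{0,n}^{-1}|/\sqrt3$,
and put $\bm z=D^{-6}\ee^{-\chi n}\bm e_i$. By~\eqref{eq:jac}, any trajectory
$\bm y$ in the tube satisfies~\eqref{eq:b} with $2D$ in place of $D$.
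By~\eqref{eq:sep} with $\varrho=|\bm z|$, all trajectories ending on the
segment from $\bm y(n)$ to $\bm y(n)+\bm z$ stay within $D^{-4}$ of $\bm x$.
Let $\bm a'$ and $\bm a'+\bm d$ be the starting points of the two ends. The
second bound in~\eqref{eq:jac} gives $\bm d=M_{0,n}^{-1}\bm z+O(nD^{-8})$, so
\[
 \tfrac12D^{-7}\le|\bm d|\le2D^{-4}.
\]

Some seed in $V$ distinguishes these two points. Suppose that $d_1$ is the
largest component of $\bm d$ in modulus. Then $\bm k_1=\bm e_1$ and one of
$\bm k_2=\bm e_1\pm\bm e_2$ both satisfy
$|\bm k_l\cdot\bm d|\ge|\bm d|/\sqrt3$. Write the most stretched unit vector at
$\bm a'+\bm d$ as $\bm p_1+\bm p_2$, with $\bm p_l\perp\bm k_l$ and
$|\bm p_l|\le C$. The seed
\[
 \bm b'(\bm a)=|\bm d|\sum_{l=1}^2\bm p_l\,
 \frac{\sin2\pi\bm k_l\cdot(\bm a-\bm a')}{\sin2\pi\bm k_l\cdot\bm d}
\]
lies in a fixed bounded subset of $V$. Its ideal field vanishes at $\bm y(n)$.
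By~\eqref{eq:jac}, the field has magnitude at least
$\tfrac14D^{-8}\ee^{\lu n}$ at $\bm y(n)+\bm z$.

Summing over a fixed basis of $V$ and the three possible $\bm z$, and
integrating over all tubes, we find
\[
 \sum\|\bm B_0(\cdot+\bm z,n)-\bm B_0(\cdot,n)\|^2
 \ge c\,(D^{-1}\ee^{hn})(D^{-21}\ee^{-\lu n})(D^{-16}\ee^{2\lu n})
 =cD^{-38}\ee^{\gamma n}.
\]
For one of the $\bm z$, the linear map that takes a seed in $V$ to this
difference thus has norm at least $cD^{-19}\ee^{\gamma n/2}$. Fix any seed
$\bm b$. The $\bm b'\in V$ for which the seed $\bm b+\bm b'$ violates
\begin{equation}
 \|\bm B_0(\cdot+\bm z,n)-\bm B_0(\cdot,n)\|\ge\ee^{(\gamma/2-20\epsilon)n}
 \label{eq:incr}
\end{equation}
lie in a slab of width $C\ee^{-\epsilon n}$. These widths are summable. By the
Borel--Cantelli lemma on bounded subsets of $V$, almost every seed
satisfies~\eqref{eq:incr} for each rational $\epsilon>0$ and all large $n$,
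with some $|\bm z|\le\ee^{-\chi n}$.

We can now finish the proof of Theorem~1. The ideal energy changes by a bounded
factor in unit time, so \eqref{eq:bad} and~\eqref{eq:incr} give
$\|\bm B_0\|^2=\ee^{\gamma t+o(t)}$. Equation~\eqref{eq:close} then gives the
bound on $\Delta$ in~\eqref{eq:before}.

Next let $t=\theta t_*$ and $n=\lceil t\rceil$. Apply~\eqref{eq:close} with a
slightly larger $\theta$. For all small $\epsilon$, it shows
that~\eqref{eq:incr} holds for the resistive field $\bm B$ as well, with a
factor $\tfrac12$. The left side is then at most $|\bm z|\,\|\bm j(n)\|$.
Differentiating~\eqref{eq:ind} and using $\|\bm B\|\le\|\bm j\|$ gives
$d\|\bm j\|^2/dt\le C\|\bm j\|^2$, uniformly in $R$, so that
$\|\bm j(n)\|\le C\|\bm j(t)\|$. Since $\epsilon$ is arbitrary,
\begin{equation}
 \|\bm j(t)\|^2\ge R^{-o(1)}\,\ee^{2\chi t}\,\|\bm B(t)\|^2.
 \label{eq:current}
\end{equation}
This is the bound on $\td$ in~\eqref{eq:at}.

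The remaining two bounds follow from the energy balance
\[
 \frac{d}{dt}\tfrac12\|\bm B\|^2
 =\int\bm B\cdot(\bm B\cdot\nabla\bm v)\,d^3x-R^{-1}\|\bm j\|^2.
\]
Subtract its ideal counterpart and integrate over $[t-1,t]$. For $t\ge1$ and
$\Delta(t)\le\tfrac12$ we get
\[
 R^{-1}\|\bm j(t)\|^2\le CR^{-1}\int_{t-1}^t\|\bm j\|^2\,ds
 \le C\Delta(t)\,\|\bm B(t)\|^2.
\]
Thus $1/\td\le C\Delta$, while for $t\le1$ we have $1/\td=O(R^{-1})$ directly.
This gives the bound on $\td$ in~\eqref{eq:before} and the bound on $\Delta$
in~\eqref{eq:at}, and Theorem~1 is proved.

The total magnetic helicity changes at the rate
$-2R^{-1}\int\bm j\cdot\bm B\,d^3x$. By~\eqref{eq:current} and the
Cauchy--Schwarz inequality, at $t=\theta t_*$ this is at most
$R^{-\theta/2+o(1)}$ times the Ohmic power in magnitude. The qualitative
conclusion of Ref.~\cite{TB}, that helicity generation is exponentially weaker
than heating, therefore holds for the volume integrals too.

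\section{Arbitrary Initial Conditions}
\label{sec:init}

We turn to Theorem~2. The idea is that after the onset a resistive cell
contains many different stretching histories, and only a small fraction of them
are good. Again $D=R^\epsilon$, with $\epsilon$ small. Let $t$ be an integer
with $t_*\le t\le KL$.

We first show that a good trajectory satisfies
\begin{equation}
 \Lambda:=|M_{0,t}|\le D^{C}\,|M_{0,t}^{-1}|.
 \label{eq:sym}
\end{equation}
Let $\bm p_s=M_{0,s}\bm p_0$, where $\bm p_0$ is the most stretched unit
vector, and let $\bm q_s$ be the neutral field at $\bm x(s)$. Over a time at
most one, $M_{s,s'}\bm q_s=\bm q_{s'}+O(\rho)$. Since
$M\bm p\times M\bm q=(M^{-1})^{T}(\bm p\times\bm q)$, summing the errors and
using~\eqref{eq:d} gives
\begin{equation}
 |\bm p_t\times\bm q_t|
 \le C|M_{0,t}^{-1}|+C\rho\sum_{k=1}^t|M_{k,t}^{-1}||M_{0,k}|
 \le C|M_{0,t}^{-1}|+C\rho\,tD\Lambda.
 \label{eq:cross}
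\end{equation}

Let $\bm p_\perp$ be the part of $\bm p_t$ normal to $\bm q_t$, and go back to
the time $s=t-3(\log D)/\chi'$. On $[s,t]$ all Jacobians and their inverses are
at most $D^{3\Gamma/\chi'}$, so $M_{s,t}^{-1}\bm q_t=\bm q_s+o(1)$. If
$|\bm p_\perp|\le\Lambda/2$, it follows that
\[
 |\bm p_s|\ge c\Lambda-D^{3\Gamma/\chi'}|\bm p_\perp|.
\]
On the other hand, \eqref{eq:a} and~\eqref{eq:c} give
$|\bm p_s|\le D\Lambda/|M_{s,t}|\le\Lambda/D$. In every case, then,
$|\bm p_\perp|\ge cD^{-3\Gamma/\chi'}\Lambda$. For small $\epsilon$ this
dominates the last term of~\eqref{eq:cross}, and~\eqref{eq:sym} follows.

Normalize $\sup|\bm b|=1$. By~\eqref{eq:rep},
\begin{equation}
 |\bm B(\bm x,t+1)|\le C\,\Ex\,\Lambda(\bm Y).
 \label{eq:last}
\end{equation}
Here $\bm Y$ is the position at time $t$ of the noisy trajectory that reaches
$\bm x$ at time $t+1$, and $\Lambda(\bm Y)$ is its stretching over $[0,t]$. The
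point $\bm Y$ is independent of the noise before $t$. Its probability density
is at most $CR^{3/2}$, by Nash's heat kernel estimate~\cite{Nash}, whose proof
is unaffected by an incompressible drift. For small paths $\bm Y$ lies in a
nonrandom cube $U$ of side $C\rho$. For each path, the map
$\bm x\mapsto\bm Y$ preserves volume.

By~\eqref{eq:bad} and Jensen's inequality, the bad trajectories contribute
to~\eqref{eq:last} a function of squared norm
$\lesssim R^{-\delta_1}\ee^{\gamma t}$. Let $F(\bm x)$ be the contribution of
the good ones. Condition~\eqref{eq:c} gives
$\Lambda\le D\ee^{-\chi't}\Lambda^2$, and hence
\begin{equation}
 \int F\,d^3x\lesssim D\,\ee^{(\gamma-\chi')t}.
 \label{eq:F1}
\end{equation}

To bound $F$ pointwise, fix the noise before $t$ and suppose that a good
trajectory ends in $U$. Apply~\eqref{eq:sep} on the final interval of duration
$(1-6\epsilon)t_*$. All trajectories ending in $U$ stay within $o(1)$ of the
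good one during that interval, so only the earlier part of their itineraries is
free. Since $\htop\le\chi$, at most
$C(\epsilon')D^3\ee^{\htop(t-t_*)+2\epsilon't}$ itineraries are needed. Apply
the backward form of~\eqref{eq:length} to the coordinate lines through $U$,
whose cross section is $C\rho^2$. As $\epsilon'$ is arbitrary,
\[
 \int_U|M_{0,t}^{-1}|\,d^3y\lesssim\rho^2D^3\ee^{\htop(t-t_*)}.
\]
With~\eqref{eq:sym} and the density bound, this gives
$\sup F\lesssim D^CR^{1/2}\ee^{\htop(t-t_*)}$. Multiplying by~\eqref{eq:F1} and
using $R^{1/2}=\ee^{\chi t_*}$, we find
\begin{equation}
 \|F\|^2\lesssim D^C\,\ee^{\gamma t}\,\ee^{-(\chi'-\htop)(t-t_{**})}.
\end{equation}
For $t\ge\theta t_{**}-2$ the last factor is at most a fixed negative power of
$R$, which outweighs $D^C$ when $\epsilon$ is small. Since $\|\bm B\|$ grows by
at most $\ee^\Gamma$ in unit time, \eqref{eq:after} follows for all real times
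up to $KL$.

Later times are handled in the manner of Ref.~\cite{KY}. The density bound,
\eqref{eq:last}, and~\eqref{eq:moment} with zero exponents give
$\sup|\bm B(t)|\le R^2\ee^{\htop t}\sup|\bm b|$ for $t\le KL$. Put
$g=\gamma/2-\htop$, take $K>8/g$, and iterate this bound over blocks of length
$T=\lceil8L/g\rceil$. For $t\ge T$,
\[
 \sup|\bm B(t)|\le R^{4t/T}\ee^{\htop t}\le\ee^{(\gamma-g)t/2}
 \le R^{-4}\ee^{\gamma t/2}.
\]
This completes the proof of Theorem~2.

For a steady flow without stagnation points, the equality $t_{**}=t_*$ can be
arranged by an arbitrarily small smooth perturbation. We change the speed along
streamlines, as is done for another purpose in Ref.~\cite{BEP}. If $\kappa$ is
a function near one with mean one, Moser's theorem~\cite{Moser} conjugates
$\bm v/\kappa$ to an incompressible flow near $\bm v$. Under this time change,
the entropy and exponents of each flow-invariant measure are divided by
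$\int\kappa\,d\mu$~\cite{Abramov}. (Such measures suffice, since averaging over
a period changes neither.) The inequality $\gamma>2\htop$ therefore persists,
and
\[
 \frac1{\gamma(\kappa)}=\min_\mu\frac{\int\kappa\,d\mu}{h(\mu)+\lu(\mu)}.
\]
The right side is homogeneous, concave, and continuous near $\kappa=1$ on the
separable Banach space with Fourier norm
$\sum|\hat\kappa_{\bm k}|\ee^{|\bm k|}$. By Mazur's theorem~\cite{Phelps} it
is G\^ateaux differentiable on a dense set. At such a point, every minimizer
has $\mu/(h+\lu)$ equal to the derivative. The minimizer is then unique, and
$\chi'=\chi$.

\section{Discussion}
\label{sec:disc}

We have found the duration of ideal evolution from the resistive equation
itself. Table~\ref{tab} compares it with the earlier estimates, for flows with
a neutral field. As $t$ approaches $t_*$, the exponent of the energy gain
approaches that of
\begin{equation}
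 \ee^{\gamma t_*}=R^{(1+d)/2},\qquad d=h/\chi,
\end{equation}
where $h$ is the entropy of an energy measure attaining $\chi$. Ruelle's
inequality gives $0\le d\le1$. The gain $R$ implied by Ref.~\cite{TB} is the
extreme case $d=1$, which is excluded whenever $\gamma>2\htop$.

\begin{table}[ht]
\begin{tabular}{lccc}
 & \ Refs.~\cite{Boozer,Tang}\ & \ Ref.~\cite{TB}\ & \ Theorem 1\ \\
\hline
Applies to & one trajectory & one trajectory & whole volume\\
Equation used & ideal & ideal & resistive\\
Growth rate of energy & $2\lambda$ & $2\lambda$ & $\gamma=h+\chi$\\
End of ideal evolution & $(\log R)/4\lambda$ & $(\log R)/2\lambda$
 & $(\log R)/2\chi$\\
Energy gain & $R^{1/2}$ & $R$ & $R^{(1+d)/2}$\\
\hline
\end{tabular}
\caption{The ideal phase in an incompressible flow with a neutral field.}
\label{tab}
\end{table}

For these flows $t_*$ never exceeds the single-trajectory time. Pesin's formula
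gives $\lambda(\bm a)\le\htop$ almost everywhere, since otherwise volume
restricted to $\{\lambda>\htop\}$ would have entropy above $\htop$. Ruelle's
inequality gives $\gamma\ge2\htop$. Hence
\[
 \chi\ge\gamma-\htop\ge\htop\ge\lambda(\bm a).
\]
If $\gamma>2\htop>0$ and $\chi'=\chi$, there is a window
$t_*<t<(\log R)/2\htop$ in which both \eqref{eq:local} and~\eqref{eq:after}
hold. There the frozen-in solution is still accurate on almost every chaotic
trajectory, but it overestimates the total energy by a power of $R$.

The two times can differ by any factor. The cellular flow
$(-\partial_2\Psi,\partial_1\Psi,1)$ with
$\Psi=\sin2\pi x_1\sin2\pi x_2/4\pi^2$ has zero entropy and a hyperbolic closed
streamline of exponent one. Under a small smooth steady perturbation that
streamline persists, while $\htop$ stays small by upper
semicontinuity~\cite{Newhouse}. All nearby steady flows therefore satisfy the
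hypotheses of both theorems, with $\chi\ge1-o(1)$ and $\lambda=o(1)$.

Theorem~2 gives a partial answer to the question of the singular initial
condition. Its proof uses only $\sup|\bm b|$, so under its hypotheses no
bounded seed, singular or not, sustains the ideal rate $\gamma$ past $t_{**}$.
It does not decide the fate of a seed that avoids the energy-carrying
trajectories and grows more slowly.

Three other points remain open. Our bounds allow factors $R^{o(1)}$, so they
do not give the width of the transition. When energy measures with different
exponents coexist, we do not describe the interval between $t_*$ and $t_{**}$.
Finally, if an energy measure has two expanding directions, the upper
bound~\eqref{eq:close} remains true, but the tubes of
Section~\ref{sec:current} are thinner and the lower bound need not match it.

\end{document}
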